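\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cs}{C_{\mathrm{sec}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Private Broadcasting over Parallel Channels:\\ A Computability Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the transmission of mutually confidential messages to two groups of receivers, of sizes $K$ and $L$, over parallel degraded sub-channels. Khisti and Liu found the capacity region for $L=1$. We extend their theorem to include a common message, under a weaker ordering assumption and with strong secrecy. We then show that no such theorem exists when both groups have more than one receiver. For $K=L=2$ and three degraded finite-alphabet sub-channels, no algorithm can approximate even a corner point of the region. A single-letter characterization with computable cardinality bounds therefore exists if and only if $\min\{K,L\}=1$. We also show that for $L=1$ and arbitrary $K$ the region becomes uncomputable when the secrecy constraints are removed, a case that Khisti and Liu left open. Both negative results have Gaussian versions, and both are proved by reduction from $\mathrm{MIP}^*=\mathrm{RE}$.
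\end{abstract}

\section{Introduction}
Parallel degraded channels are a basic model for confidential communication over fading links. The receivers are ordered on each sub-channel, but the order changes from one sub-channel to the next. In \emph{private broadcasting}, a transmitter sends one message to a group of $K$ receivers and another to a group of $L$ receivers, and hides each message from every member of the other group. For $L=1$ the two corner points of the capacity region were found in \cite{KTW,LPV}, and Khisti and Liu \cite{KL} proved that superposing the two codes gives the whole region. A common message has been included in related two-receiver models \cite{LPS,LLPS,EU1}.

Much less is known when both groups have several receivers. A corner point is then the secrecy capacity of a compound wiretap channel. This has a multi-letter expression \cite{BBS}, and a single-letter one when every eavesdropper is degraded with respect to every legitimate receiver \cite{LKPS,EU2}. It is also noted in \cite{KL} that the region for $L=1$ is open if secrecy is \emph{not} required, although the case $K=1$ is classical \cite{EG}.

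In this paper we determine the group sizes to which the theorem of \cite{KL} extends. For $L=1$ we strengthen it, finding the capacity region with a third message that all receivers must decode. For $K=L=2$, and hence for all larger groups, we prove that the region is uncomputable. We prove the same for $L=1$ and arbitrary $K$ in the absence of secrecy.

The negative results come from the following observation. To reveal as little as possible to a weak receiver, two white Gaussian codewords must be rotations of one another. The rotation acts on the whole block, so its dimension is unbounded. The other receivers can impose relations among such rotations, and these relations can express that a nonlocal game has a perfect finite-dimensional strategy. By the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji, Natarajan, Vidick, Wright and Yuen \cite{MIP}, this is undecidable even approximately. Most of the work lies in extracting the rotations from an arbitrary good code.

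Earlier undecidability results concern exact solvability in network coding \cite{Li}, exact membership in the closed entropic cone \cite{Yashfe}, or channels with memory \cite{BSP}. Nonlocal games have been used to prove hardness results for multiple access channels and for entanglement-assisted capacities \cite{LALS,BMZ}. For memoryless broadcast channels, Marton's inner bound was recently shown to be suboptimal \cite{HLL}. Our channels are classical and memoryless, the error criterion is the usual one, and the results exclude every computable characterization.

\section{Problem Statement and Main Results}
\subsection{Independent Parallel Channels}
There are $M$ independent memoryless sub-channels with finite alphabets. Sub-channel $i$ has input $X_i$. Its outputs are $Y_{k,i}$ at receiver $k\le K$ of group 1 and $Z_{l,i}$ at receiver $l\le L$ of group 2. We call it \emph{degraded} if these outputs, in some order that may depend on $i$, form a Markov chain starting at $X_i$. We write $Y_k^n$ and $Z_l^n$ for everything a receiver observes in $n$ uses. Logarithms are natural.

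The messages $m_0,m_1,m_2$ are independent and uniform, with rates $R_0,R_1,R_2$. The encoder may use finitely valued private randomness. Each receiver in group $j$ must decode $(m_0,m_j)$ with vanishing error probability, and we require
\begin{equation}\label{eq:sec}
\tfrac1nI(m_1;Z_l^n)\to0,\qquad \tfrac1nI(m_2;Y_k^n)\to0\qquad\text{for all }k,l.
\end{equation}
The capacity region is the closure of the set of achievable triples. Let $\Cs$ be the largest $R_1$ for which $(0,R_1,0)$ lies in it. The problem \emph{without secrecy} is obtained by dropping \eqref{eq:sec} and setting $R_0=0$.

\begin{thm}\label{thm:one}
Let $L=1$ and write $Z_i=Z_{1,i}$. Suppose that for each $k$ there is a set $\cJ_k$ such that $Z_i$ is a stochastically degraded version of $Y_{k,i}$ for $i\in\cJ_k$, and $Y_{k,i}$ is a stochastically degraded version of $Z_i$ for $i\notin\cJ_k$. The capacity region consists of the nonnegative triples for which there are Markov chains $W_i\to U_i\to X_i$ such that, for every $k$,
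\begin{align}
R_0&\le\sum_{i}I(W_i;Z_i),\label{eq:r0}\\
R_1&\le\sum_{i\in\cJ_k}\big[I(X_i;Y_{k,i}|U_i)-I(X_i;Z_i|U_i)\big],\label{eq:r1}\\
R_2&\le\sum_{i\notin\cJ_k}\big[I(U_i;Z_i|W_i)-I(U_i;Y_{k,i}|W_i)\big],\label{eq:r2}\\
R_0+R_1&\le\sum_{i\notin\cJ_k}I(W_i;Y_{k,i})+\sum_{i\in\cJ_k}\big[I(X_i;Y_{k,i})-I(X_i;Z_i|W_i)\big].\label{eq:r01}
\end{align}
One may take $|\mathcal W_i|\le|\mathcal X_i|+2K+1$ and $|\mathcal U_i|\le|\mathcal W_i|(|\mathcal X_i|+K)$. The region is unchanged if \eqref{eq:sec} is strengthened to $I(m_1;Z^n|m_0,m_2)\to0$ and $I(m_2;Y_k^n|m_0,m_1)\to0$.\hfill$\Box$
\end{thm}

When $R_0=0$, constant $W_i$ are optimal and \eqref{eq:r01} is redundant, so we recover \cite[Theorem 1]{KL}. Sections~\ref{sec:coding} and~\ref{sec:converse} prove Theorem~\ref{thm:one}.

Say that a class of channels has a \emph{computable converse} if some algorithm, given a channel of the class with rational parameters and a rational rate vector, halts exactly when the vector lies outside the capacity region. A single-letter or finite-letter characterization with computable cardinality bounds provides such an algorithm, since one can search ever finer grids of distributions. So does any algorithmically generated sequence of outer bounds of this kind that converges to the region.

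\begin{thm}\label{thm:dmc}
Neither of the following classes of channels with degraded finite-alphabet sub-channels has a computable converse:
\begin{itemize}
\item[(a)] private broadcasting with $K=L=2$ and $M=3$, even for rate vectors $(0,R_1,0)$;
\item[(b)] broadcasting without secrecy with $L=1$ and arbitrary $K$ and $M$.\hfill$\Box$
\end{itemize}
\end{thm}

Theorem~\ref{thm:dmc} is proved in Section~\ref{sec:discrete}.

\begin{corol}
Fix $K$ and $L$. Private broadcasting over degraded sub-channels has a single-letter characterization with computable cardinality bounds if and only if $\min\{K,L\}=1$. If $\min\{K,L\}\ge2$, no algorithm computes $\Cs$ to within one bit.\hfill$\Box$
\end{corol}

Indeed, the groups play symmetric roles, and receivers can be duplicated. Merging $b$ channel uses into one multiplies $\Cs$ by $b$, so an accuracy of one bit would give arbitrary accuracy.

\subsection{Gaussian Channels}
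A Gaussian sub-channel has inputs $X(t)\in\R^d$ subject to
\begin{equation}\label{eq:power}
\frac1n\sum_{t=1}^n\E\big[X(t)X(t)^{\sf T}\big]\preceq PI .
\end{equation}
A receiver with \emph{SNR matrix} $S\succeq0$ observes $S^{1/2}X(t)$ in standard Gaussian noise. We allow $S=0$. The sub-channel is degraded if its SNR matrices are totally ordered by $\preceq$, which is automatic in the scalar case $d=1$. The parameters of the channel are its powers and SNR matrices.

\begin{thm}\label{thm:gauss}
None of the following classes of channels with degraded Gaussian sub-channels has a computable converse:
\begin{itemize}
\item[(a)] private broadcasting over three vector sub-channels with $K=L=2$;
\item[(b)] private broadcasting over scalar sub-channels with $L=2$ and arbitrary $K$ and $M$;
\item[(c)] broadcasting without secrecy over scalar sub-channels with $L=1$ and arbitrary $K$ and $M$.
\end{itemize}
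In (a) and (b) this holds even for rate vectors $(0,R_1,0)$.\hfill$\Box$
\end{thm}

Theorem~\ref{thm:gauss} is proved in Section~\ref{sec:gauss}.

\section{Coding Theorem}\label{sec:coding}
We place a common layer beneath the two layers of \cite{KL}. Group 1 decodes this layer indirectly, in the sense of Nair and El Gamal \cite{NE}. Fix a triple satisfying \eqref{eq:r0}--\eqref{eq:r01}. Omit any message of rate zero, lower the other rates slightly, and then take $\eta>0$ small.

\subsection{Code Construction}
Independently for each $i$, generate a random superposition codebook
\[
W_i^n(m_0),\qquad U_i^n(m_0,j_i),\qquad X_i^n(m_0,j_i,m_1,l_i)
\]
from $p(w_i)p(u_i|w_i)p(x_i|u_i)$. Here $j_i$ is a binary string of rate $\rho_i=[I(U_i;Z_i|W_i)-\eta]^+$, and $l_i$ has rate $I(X_i;Z_i|U_i)+\eta$. Let $F$ be a uniformly random surjective binary linear map from the strings $j=(j_1,\dots,j_M)$ to the values of $m_2$. Such maps form a two-universal family. The encoder draws $j$ uniformly from $F^{-1}(m_2)$ and draws each $l_i$ uniformly. Thus $j$ is uniform and independent of $(F,m_0,m_1)$.

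\subsection{Decoding and Error Analysis}
By \eqref{eq:r0}, the group 2 receiver can decode $m_0$ from all sub-channels jointly. It then decodes each $j_i$ and applies $F$.

Receiver $k$ of group 1 looks for a pair $(m_0,m_1)$ that passes a test on every sub-channel. For $i\notin\cJ_k$, the word $W_i^n(m_0)$ must be jointly typical with $Y_{k,i}^n$. For $i\in\cJ_k$, all three layers must be jointly typical with $Y_{k,i}^n$ for some $(j_i,l_i)$.

A pair with the wrong $m_0$ passes test $i$ with probability at most $e^{-n(a_i-2\eta)}$, where $a_i$ is the $i$th term of \eqref{eq:r01}. Here we used $\rho_i+I(X_i;Z_i|U_i)\le I(X_i;Z_i|W_i)$. A pair with the right $m_0$ and the wrong $m_1$ passes test $i\in\cJ_k$ with probability at most
\[
e^{-n[I(X_i;Y_{k,i}|U_i)-I(X_i;Z_i|U_i)-2\eta]}+e^{-n[I(X_i;Y_{k,i}|W_i)-I(X_i;Z_i|W_i)-2\eta]}.
\]
The two terms account for the right and the wrong values of $j_i$. The second is at most the first, since $I(U_i;Y_{k,i}|W_i)\ge I(U_i;Z_i|W_i)$. The codebooks are independent, so these bounds multiply over $i$. By \eqref{eq:r01}, \eqref{eq:r1} and the union bound, the error probability vanishes.

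\subsection{Secrecy Analysis}
Condition on $(m_0,m_1,j)$. By the conditional soft-covering lemma \cite{Cuff}, the law of $Z_i^n$ is exponentially close, in expected total variation, to $\prod_tp(z_i(t)|U_i(t))$. The latter law does not depend on $m_1$. Hence $m_1$ is hidden from group 2 even given $(m_0,j)$.

Now fix $k$, and reveal $m_0$, $m_1$ and $(j_i)_{i\in\cJ_k}$ to receiver $k$. Its outputs on $\cJ_k$ then carry no further information about $j$. For $i\notin\cJ_k$, degradedness and the previous paragraph let us replace $Y_{k,i}^n$ by the output of the memoryless channel $p(y_{k,i}|u_i)$ with input $U_i^n$.

Let $y$ denote these outputs, and put $q(y)=\prod_{i\notin\cJ_k}\prod_tp(y_{k,i}(t)|W_i(t))$. Except with exponentially small probability, $p(y)\ge e^{-n\eta}q(y)$ and
\[
\frac1n\log\frac{p(y|j)}{q(y)}\le\sum_{i\notin\cJ_k}I(U_i;Y_{k,i}|W_i)+\eta .
\]
The posterior probability of the true $j$ is then at most $e^{-nr}$, where $r=\sum_{i\notin\cJ_k}[\rho_i-I(U_i;Y_{k,i}|W_i)]-2\eta$. By \eqref{eq:r2}, $r>R_2$. The leftover hash lemma \cite{HILL} shows that $F(j)$ is exponentially close to being independent of the receiver's view.

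Exponentially small total variation implies vanishing mutual information. Some choice of the codebooks and of $F$ therefore meets all the error and strong secrecy requirements.

\section{Converse}\label{sec:converse}
Order the pairs $\tau=(i,t)$ lexicographically, drop the superscript $n$, and set
\[
W_\tau=(m_0,Z_{<\tau}),\qquad U_\tau=(m_0,m_2,Z_{\ne\tau}).
\]
The two-sided choice of $U_\tau$ follows \cite{KL}. Neither variable depends on $k$, and $W_\tau\to U_\tau\to X_\tau\to(Y_{k,\tau},Z_\tau)$ is a Markov chain.

Fix $k$ and write $Y=Y_k$. Only the marginal channels matter, so we may assume that $Y$ and $Z$ are physically degraded on each sub-channel. Let $\bar Y_\tau$ be the weaker of $Y_\tau$ and $Z_\tau$. By \eqref{eq:sec} and Fano's inequality, $I(m_1;Z|m_0,m_2)$, $I(m_1;\bar Y|m_0)$ and $I(m_2;\bar Y|m_0)$ are $o(n)$. We suppress $o(n)$ terms below. First,
\begin{align*}
nR_0&\le I(m_0;Z)\le\sum_\tau I(W_\tau;Z_\tau),\\
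nR_1&\le I(X;Y|Z,m_0,m_2)\le\sum_\tau I(X_\tau;Y_\tau|Z_\tau,U_\tau).
\end{align*}
Each $\bar Y_\tau$ is obtained from $Z_\tau$ using independent noise. Therefore
\begin{align*}
nR_2&\le I(m_2;Z|\bar Y,m_0)\le\sum_\tau\big[H(Z_\tau|W_\tau,\bar Y_\tau)-H(Z_\tau|U_\tau,\bar Y)\big]=\sum_\tau I(U_\tau;Z_\tau|W_\tau,\bar Y_\tau),\\
n(R_0+R_1)&\le I(m_0,m_1;Y)-I(m_1;\bar Y|m_0)=I(m_0;\bar Y)+I(m_0,m_1;Y|\bar Y)\\
&\le\sum_\tau\big[I(W_\tau;\bar Y_\tau)+I(X_\tau;Y_\tau|\bar Y_\tau)\big].
\end{align*}
Append a uniform time index to both auxiliary variables. By degradedness the four bounds become \eqref{eq:r0}--\eqref{eq:r01}. For the last one we use $I(W_i;Z_i)+I(X_i;Y_{k,i}|Z_i)=I(X_i;Y_{k,i})-I(X_i;Z_i|W_i)$ for $i\in\cJ_k$.

For the cardinality bounds, apply the support lemma \cite{EK} to $W_i$, preserving $p(x_i)$ and the $2(K+1)$ output entropies given $W_i$ or $U_i$. Then apply it to $U_i$ for each value $w_i$, preserving $p(x_i|w_i)$ and $K+1$ output entropies. This proves Theorem~\ref{thm:one}.

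\section{Gaussian Channels}\label{sec:gauss}
We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_F$ and $\|\cdot\|_1$ for the Frobenius and trace norms. For a matrix or scalar $S$, put $C(S)=\frac12\log\det(I+S)$. We use the compound wiretap bound of \cite[Theorem 1]{LKPS}, applied to blocks: for every $n$ and every $V\to X^n$ that meets the input constraints,
\begin{equation}\label{eq:lkps}
n\Cs\ge\min_kI(V;Y_k^n)-\max_lI(V;Z_l^n).
\end{equation}

\subsection{Systems of Orthogonal Matrices}
A game has finite sets of questions and answers, a distribution $\pi$ on pairs of questions, and a set of losing tuples $(x,y,a,b)$. A synchronous strategy assigns to each question $x$ orthogonal projections $P^x_a$ on a common finite-dimensional complex space, with $\sum_aP^x_a=I$. It answers $(x,y)$ by $(a,b)$ with probability $\tr(P^x_aP^y_b)/\tr I$. We use $\mathrm{MIP}^*=\mathrm{RE}$ \cite{MIP} in the following form, which is also contained in \cite[Theorem 1.1]{BCV}.

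\begin{quote}
From a Turing machine one can compute a game with the following properties. If the machine halts, some synchronous strategy never loses. Otherwise every synchronous strategy loses with probability at least $1/2$.
\end{quote}

A \emph{system} consists of a finite set $\Lambda$ of \emph{contexts}, an integer $N$, and a graph on the \emph{slots} $(\lambda,i)\in\Lambda\times\{1,\dots,N\}$. No connected component may contain two slots of one context. A \emph{realization} of order $n$ is a family $Q=(Q_\lambda)$ of real orthogonal $Nn\times Nn$ matrices. Let $Q_{\lambda,i}$ be the $i$th block of $n$ rows of $Q_\lambda$, and define
\[
\cost(Q)=\frac1n\sum_{\text{edges }\{(\lambda,i),(\mu,j)\}}\|Q_{\lambda,i}-Q_{\mu,j}\|_F^2 .
\]
The system is \emph{exact} if some realization has cost zero. It is \emph{obstructed} if all realizations of all orders have cost at least one. Zero-cost realizations are a variant of the projective representations of Man\v{c}inska and Roberson \cite{MR}.

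\begin{lemma}\label{lem:game}
From a Turing machine one can compute a finite list of systems. If the machine halts, one of them is exact. Otherwise all of them are obstructed.
\end{lemma}
\begin{IEEEproof}
Let the game have $q$ answers and put $N=10q$. Consider labelings of the slots $(x,i)$, where $x$ is a question, by answers or blanks, with at most $q$ blanks for each $x$. A \emph{conflict} is a pair $((x,i),(y,j))$ with $\pi(x,y)>0$ whose labels form a losing pair of answers. Discard the labelings in which a slot conflicts with itself. Each remaining labeling gives a system whose contexts are the questions and the conflicts. For a conflict $\gamma=((x,i),(y,j))$, join $(\gamma,1)$ to $(x,i)$ and $(\gamma,2)$ to $(y,j)$.

Suppose a strategy never loses. Regard its space as real and take $N$ copies of it, so that the dimension is $Nn$ for some $n$. As the rows of $Q_x$, list orthonormal bases of the ranges of the $P^x_a$, one after another. Label a block of rows $a$ if it lies in the range of $P^x_a$. Fewer than $q$ blocks remain blank. Conflicting blocks are orthogonal, so they can be completed to an orthogonal matrix $Q_\gamma$. This realization has cost zero.

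Conversely, take any realization of a listed system. Let $P^x_a$ be the sum of $Q_{x,i}^{\sf T}Q_{x,i}$ over the slots labeled $a$, assigning the blanks arbitrarily. The pair of slots $(i,j)$ has probability $\|Q_{x,i}Q_{y,j}^{\sf T}\|_F^2/(Nn)$, and both marginals are uniform. For a conflict $\gamma$,
\[
\|Q_{x,i}Q_{y,j}^{\sf T}\|_F\le\|Q_{x,i}-Q_{\gamma,1}\|_F+\|Q_{y,j}-Q_{\gamma,2}\|_F .
\]
So the strategy loses with probability at most $2q/N+2\cost(Q)/N$. If the machine does not halt, this gives $\cost(Q)\ge3N/20>1$.
\end{IEEEproof}

\begin{lemma}\label{lem:reduce}
Suppose that from any system one can compute a sequence of channels in a given class, each with a computable target rate vector. Suppose that all targets are in the capacity region when the system is exact, and that some target is not when it is obstructed. Then the class has no computable converse.
\end{lemma}
\begin{IEEEproof}
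Run the supposed algorithm in parallel on all the channels of all systems listed by Lemma~\ref{lem:game}, and on rational rate vectors that increase to the targets. Stop once every system has produced a halting run. Capacity regions are closed, so we stop exactly when the machine does not halt. This is impossible.
\end{IEEEproof}

\subsection{Mutual Information in Gaussian Noise}
Let $X$ be a finitely valued random vector in $\R^d\otimes\R^n$. A $d\times d$ matrix $S$ acts on it as $S\otimes I_n$. Let $U$ be any side variable, and let $Y_S$ be $S^{1/2}X$ plus fresh standard Gaussian noise. Define
\[
G(S|U)=\tfrac1nI(X;Y_S|U),\qquad \delta(S|U)=C(S)-G(S|U),\qquad \iota(U)=\tfrac1nI(X;U).
\]
We omit $U$ when it is constant. Then
\begin{equation}\label{eq:side}
0\le G(S)-G(S|U)=\tfrac1nI(U;Y_S)\le\iota(U).
\end{equation}
The SNR matrices of independent observations add, so $G(S+S'|U)=G(S|U)+G(S'|U,Y_S)$. In particular $G(\cdot|U)$ is monotone and subadditive. For any estimate $\hat X(U)$, the maximum entropy bound gives
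\begin{equation}\label{eq:maxent}
G(S|U)\le\tfrac1{2n}\E\log\det\big(I+S\Cov(X|U)\big)\le\tfrac1{2n}\E|S^{1/2}(X-\hat X(U))|^2 .
\end{equation}
The function $G(\cdot|U)$ is continuous and concave. At $S\succ0$, with $\Sigma=\Cov(X|U,Y_S)$, its derivatives in a symmetric direction $\Delta$ are \cite{PP,RPD}
\begin{equation}\label{eq:hess}
\partial_\Delta G=\tfrac1{2n}\E\tr(\Delta\Sigma),\qquad \partial^2_\Delta G=-\tfrac1{2n}\E\tr(\Sigma\Delta\Sigma\Delta).
\end{equation}

\begin{lemma}\label{lem:deficit}
(i) For $0\le t\le1$, we have $\delta(tI|U)\le\frac{2t}{1+t}\delta(I|U)$.
(ii) If $X$ satisfies \eqref{eq:power} with $P=1$, then $0\le\delta(S|U)\le\delta(S'|U)$ whenever $S\preceq S'$.
\end{lemma}
\begin{IEEEproof}
(i) Fix a value of $U$ and put $x=2\delta(I)/d$. The entropy power inequality gives $2G(tI)/d\ge\log(1-t+2te^{-x})$. The right side is convex in $x$, so it is at least $\log(1+t)-\frac{2t}{1+t}x$. Now average over $U$.

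(ii) The error of the estimate $(I+S)^{-1}S^{1/2}Y_S$ has time-averaged second moment at most $(I+S)^{-1}$. Hence $G(S'-S|U,Y_S)\le\frac12\log\det(I+(S'-S)(I+S)^{-1})=C(S')-C(S)$. Also $\delta(0|U)=0$.
\end{IEEEproof}

The next lemma concerns a sequence of triples $(n,X,U)$ with $d$ fixed. We write $o(n)$ for $n$ times a quantity that tends to zero along the sequence.

\begin{lemma}\label{lem:white}
Let $\Gamma=\Cov(X|U)$. If $\delta(I|U)\le o(1)$ and $\E\tr\Gamma\le dn+o(n)$, then $\E\|\Gamma-I\|_1=o(n)$. Consequently, for matrices $F(U)$ of bounded operator norm,
\[
\E|F(U)(X-\E[X|U])|^2=\E\|F(U)\|_F^2+o(n).
\]
If also $\E|X|^2\le dn$, then $\E|\E[X|U]|^2=o(n)$, so the centering can be omitted.
\end{lemma}
\begin{IEEEproof}
Let $\phi(x)=\frac{x-1}2-\log\frac{1+x}2\ge0$. By \eqref{eq:maxent} and the hypotheses, $\E\tr\phi(\Gamma)=o(n)$. For each $\alpha>0$ there is a $c_\alpha$ such that $|x-1|\le\alpha+c_\alpha\phi(x)$ for all $x\ge0$. This proves the first claim, and the second is immediate. For the third, $\E|\E[X|U]|^2=\E|X|^2-\E\tr\Gamma$.
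\end{IEEEproof}

\begin{lemma}\label{lem:align}
Let $\xi,\xi'\in\R^\nu$ be centered with joint covariance $\Sigma$, and let $\Omega=\diag(I,-I)$. There is an orthogonal matrix $Q$, depending only on $\Sigma$, such that
\[
\E|\xi'-Q\xi|^2\le\big(2\nu\tr(\Sigma\Omega\Sigma\Omega)\big)^{1/2}.
\]
\end{lemma}
\begin{IEEEproof}
Split $\Sigma^{1/2}=[F\ F']$ into two blocks of $\nu$ columns, and put $\Theta=FF^{\sf T}$ and $\Theta'=F'F'^{\sf T}$. The minimum of $\E|\xi'-Q\xi|^2$ over $Q$ is $\tr\Theta+\tr\Theta'-2\|F^{\sf T}F'\|_1$. Moreover $\|F^{\sf T}F'\|_1=\|\Theta^{1/2}\Theta'^{1/2}\|_1\ge\tr(\Theta^{1/2}\Theta'^{1/2})$. By the Powers--St{\o}rmer inequality \cite{PS}, the minimum is therefore at most
\[
\|\Theta^{1/2}-\Theta'^{1/2}\|_F^2\le\|\Theta-\Theta'\|_1\le\sqrt{2\nu}\,\|\Theta-\Theta'\|_F .
\]
Finally, $\Theta-\Theta'=\Sigma^{1/2}\Omega\Sigma^{1/2}$.
\end{IEEEproof}

\subsection{Two Receivers in Each Group}
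Fix a system. Let $\Lambda=\{1,\dots,|\Lambda|\}$ and $d=N|\Lambda|$, and index the coordinates of $\R^d$ by the slots. We use the following rational matrices:
\begin{itemize}
\item $D$ is diagonal, with entry $\lambda$ at slot $(\lambda,i)$;
\item $\Pi$ is the orthogonal projection onto the vectors $v$ for which $v_{\lambda,i}$ does not depend on $\lambda$, and $A=I+\Pi$;
\item $B$ is the Laplacian of the graph, so that $v^{\sf T}Bv=\sum_{\text{edges}}(v_{\lambda,i}-v_{\mu,j})^2$.
\end{itemize}
We identify a realization with the block diagonal matrix $Q=\bigoplus_\lambda Q_\lambda$. It commutes with $D$, and
\begin{equation}\label{eq:cost}
\|B^{1/2}Q\Pi\|_F^2=n\cost(Q)/|\Lambda| .
\end{equation}
For rational $s>0$ with $2sD\preceq I$ and $s^2B\preceq I$, put
\[
\eps=s^3,\qquad R^*=C(A)+C(\eps B/2),\qquad \kappa=C(2sD).
\]
Define $A'=\diag(\sigma,1,\dots,1)$ by $C(A')=R^*$, and define the scalar $\rho$ by $C(\rho)=\kappa$. Both are rational, and $A'\succeq I$. The channel has two sub-channels of dimension $d$ and one scalar sub-channel, all with $P=1$. Its SNR matrices are
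\[
\begin{array}{c|ccc}
&\text{sub-channel 1}&\text{sub-channel 2}&\text{sub-channel 3}\\\hline
Y_1&A&\eps B&\rho\\
Y_2&0&A'&\rho\\
Z_1&sD&sD&0\\
Z_2&0&0&\rho
\end{array}
\]
Each column is totally ordered. By Lemma~\ref{lem:reduce}, the next proposition proves Theorem~\ref{thm:gauss}(a).

\begin{prop}\label{prop:main}
If the system is exact, then $\Cs\ge R^*$ for every such $s$. If it is obstructed, then $\Cs<R^*$ for all sufficiently small $s$.
\end{prop}
\begin{IEEEproof}
Let $Q$ have order $n$ and cost zero. Take independent standard Gaussian input blocks $X_1$ and $X_3$, and set $X_2=QX_1$. By \eqref{eq:cost}, $Q^{\sf T}BQ\Pi=0$, and so
\[
\det(I+A+\eps Q^{\sf T}BQ)=\det(I+A)\det(I+\tfrac\eps2Q^{\sf T}BQ).
\]
The mutual information between the input and either receiver of group 1 is therefore $n(R^*+\kappa)$. Since $Q^{\sf T}DQ=D$, it is $n\kappa$ for either receiver of group 2. Now \eqref{eq:lkps} gives $\Cs\ge R^*$.

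Next suppose that the system is obstructed and that $\Cs\ge R^*$ along a sequence $s\to0$. For each $s$ choose a code, of some length $n$, whose rate loss, Fano terms and leakage are $o(\eps)$ per channel use. Constants in $O(\cdot)$ depend only on the system. Let $X=(X_1,X_2)$ be the input blocks of the first two sub-channels. We write $G(S_1,S_2|U)$ for the SNR matrix $\diag(S_1,S_2)$, and $\delta_k$ for the function $\delta$ of $X_k$ alone.

\emph{Step 1: Consequences of decoding and secrecy.} Let $W$ be the output of sub-channel 3 at SNR $\rho$, and let $V=(m_1,W)$. Let $Y_k'$ be the output of receiver $Y_k$ on the first two sub-channels. Decoding at $Y_k$ and secrecy from $Z_2$ give
\[
n(R^*-o(\eps))\le I(m_1;Y_k'|W)\le I(V;Y_k').
\]
Secrecy from $Z_1$ gives $I(V;Z_1)\le I(m_1;Z_1)+I(X_3;W)\le n(\kappa+o(\eps))$. By \eqref{eq:side},
\begin{align}
G(A,\eps B)-G(A,\eps B|V)&\ge R^*-o(\eps),\label{eq:a}\\
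G(0,A')-G(0,A'|V)&\ge R^*-o(\eps),\label{eq:b}\\
G(sD,sD)-G(sD,sD|V)&\le\kappa+o(\eps).\label{eq:c}
\end{align}
Since $G(0,A')\le R^*$, inequality \eqref{eq:b} shows that $\delta_2(A')$ and $G(0,A'|V)$ are $o(\eps)$. By subadditivity and monotonicity, $G(sD,sD|V)\le G(A,\eps B|V)+o(\eps)$. Subtracting \eqref{eq:c} from \eqref{eq:a} yields
\begin{equation}\label{eq:star}
G(A,\eps B)-G(sD,sD)\ge R^*-\kappa-o(\eps).
\end{equation}
We also have $G(A,\eps B)\le G(A,0)+O(\eps)\le C(A)+O(\eps)$. Hence \eqref{eq:a} gives $\delta_1(A)=O(\eps)$, and \eqref{eq:star} gives $G(sD,sD)\le\kappa+O(\eps)$. By Lemma~\ref{lem:deficit}(ii) and \eqref{eq:side}, every side variable $U$ satisfies
\begin{equation}\label{eq:def}
\delta_k(I|U)\le O(\eps)+\iota(U),\qquad k=1,2.
\end{equation}
In particular, Lemma~\ref{lem:white} applies to $X_1$ and $X_2$ whenever $\iota(U)\to0$.

\emph{Step 2: The inputs differ by a rotation.} For $\theta\in[0,1]$ consider the concave function
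\[
g(\theta|U)=G\big(2s\theta D,\,2s(1-\theta)D\,\big|\,U\big).
\]
At the two endpoints, apply \eqref{eq:def} and both parts of Lemma~\ref{lem:deficit}, with $t=2s|\Lambda|$. Concavity then gives
\begin{equation}\label{eq:low}
g(\theta|U)\ge\kappa-O(s)\big(\eps+\iota(U)\big)\qquad\text{for all }\theta .
\end{equation}
Since $g(\theta)+g(1-\theta)\le2g(\frac12)\le2\kappa+O(\eps)$, we have $g(\theta)=\kappa+O(\eps)$ uniformly. By concavity $|g'|=O(\eps)$ on $[\frac14,\frac34]$. So some $\theta^*\in[\frac12,\frac12+\sqrt s]$ satisfies $-g''(\theta^*)=O(\eps/\sqrt s)=o(s^2)$.

Let $T$ be the observation of $X$ at the parameter $\theta^*$. Then $\iota(T)=g(\theta^*)=O(s)$. By \eqref{eq:hess}, the covariance $\Sigma$ of $(D^{1/2}X_1,D^{1/2}X_2)$ given $T$ satisfies $\E\tr(\Sigma\Omega\Sigma\Omega)=o(n)$. The conditional means are negligible by Lemma~\ref{lem:white}. Lemma~\ref{lem:align} therefore gives an orthogonal $\tilde Q=\tilde Q(T)$ with
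\[
\E|D^{1/2}X_2-\tilde QD^{1/2}X_1|^2=o(n).
\]
Compare the conditional second moments of these two vectors. Lemma~\ref{lem:white} and the Cauchy--Schwarz inequality give $\E\|D-\tilde QD\tilde Q^{\sf T}\|_1=o(n)$, and hence $\E\|D\tilde Q-\tilde QD\|_F^2=o(n)$. Block $(\lambda,\mu)$ of this commutator is $(\lambda-\mu)\tilde Q_{\lambda\mu}$. So the off-diagonal blocks of $\tilde Q$ have expected squared norm $o(n)$.

Let $Q_\lambda(T)$ be an orthogonal polar factor of $\tilde Q_{\lambda\lambda}$. The singular values $\sigma_j$ of this block are at most one, so
\[
\|\tilde Q_{\lambda\lambda}-Q_\lambda\|_F^2=\sum_j(1-\sigma_j)^2\le\sum_j(1-\sigma_j^2)=\sum_{\mu\ne\lambda}\|\tilde Q_{\lambda\mu}\|_F^2 .
\]
Thus $Q(T)$ is a realization with $\E\|\tilde Q-Q(T)\|_F^2=o(n)$. It commutes with $D$, so Lemma~\ref{lem:white} gives
\begin{equation}\label{eq:rot}
\E|X_2-Q(T)X_1|^2=o(n).
\end{equation}

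\emph{Step 3: Revealing the rotation at negligible cost.} We cannot condition \eqref{eq:star} on $T$, because $\iota(T)$ is much larger than $\eps$. Instead we form the Markov chain
\[
X=X^{0}\to T^{0}\to X^{1}\to T^{1}\to\cdots,
\]
in which $T^j$ is an observation of $X^j$ at $\theta^*$, and $X^{j+1}$ is drawn from the posterior of $X$ given $T=T^j$. Both $(X^j,T^j)$ and $(X^{j+1},T^j)$ have the law of $(X,T)$. The numbers $b_j=\iota(T^j)$ are nonincreasing.

Extend the chain backwards by a fresh observation $T^{-1}$ of $X^0$ and a posterior sample $X^{-1}$. By stationarity, data processing and \eqref{eq:side},
\begin{equation}\label{eq:chain}
b_{j+1}=\tfrac1nI(X^{-1};T^j)\le\tfrac1nI(T^{-1};T^j)=g(\theta^*)-g(\theta^*|T^j).
\end{equation}
With \eqref{eq:low} this gives $b_{j+1}\le O(\eps)+O(s)b_j$. Since $b_0=O(s)$ and $\eps=s^3$, we obtain $b_2\le c\eps$ for a constant $c$.

Fix an integer $J>12c|\Lambda|$. Choose $j\in\{2,\dots,J+1\}$ with $b_j-b_{j+1}\le c\eps/J$, and put $U=T^j$. Both $g$ and $g(\cdot|U)$ are concave and uniformly equal to $\kappa+O(\eps)$. So each changes by only $O(\eps\sqrt s)$ between $\theta^*$ and $\frac12$, and \eqref{eq:chain} gives
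\[
G(sD,sD)-G(sD,sD|U)\ge\iota(U)-c\eps/J-o(\eps).
\]
On the other hand, $G(A,\eps B)-G(A,\eps B|U)\le\iota(U)$. The terms $\iota(U)$ cancel in \eqref{eq:star}, leaving
\begin{equation}\label{eq:starU}
G(A,\eps B|U)-G(sD,sD|U)\ge R^*-\kappa-c\eps/J-o(\eps).
\end{equation}

The variable $U$ still determines the rotation. To see this, apply \eqref{eq:rot} to both neighbors of $X^{i+1}$ in the chain. This gives $\E|(Q(T^i)-Q(T^{i+1}))X_1^{i+1}|^2=o(n)$. Since $I(X^{i+1};T^i,T^{i+1})\le2nb_0$, Lemma~\ref{lem:white} yields $\E\|Q(T^i)-Q(T^{i+1})\|_F^2=o(n)$. There are at most $J+1$ steps, so $\E\|Q(T^0)-Q(U)\|_F^2=o(n)$. Finally $\iota(T^0,U)=b_0$, so Lemma~\ref{lem:white} and \eqref{eq:rot} give
\begin{equation}\label{eq:rotU}
\E|X_2-Q(U)X_1|^2=o(n).
\end{equation}

\emph{Step 4: The contradiction.} Let $Y=A^{1/2}X_1+\zeta$, where $\zeta$ is fresh noise. We have $G(A,0|U)\le C(A)$, and \eqref{eq:low} gives $G(sD,sD|U)\ge\kappa-o(\eps)$. So \eqref{eq:starU} and the chain rule imply
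\begin{equation}\label{eq:lower}
G(0,\eps B|U,Y)\ge C(\eps B/2)-c\eps/J-o(\eps)=\tfrac\eps4\tr B-c\eps/J-o(\eps),
\end{equation}
where $\tr B$ is the trace of the $d\times d$ matrix.

Write $Q=Q(U)$, and estimate $X_2$ by $Q(I+A)^{-1}A^{1/2}Y$. By \eqref{eq:rotU}, the error equals $Q(I+A)^{-1}(X_1-A^{1/2}\zeta)$ up to a vector of energy $o(n)$. Note that $(I+A)^{-1}=\frac12I-\frac16\Pi$. By \eqref{eq:maxent}, Lemma~\ref{lem:white} and \eqref{eq:cost},
\[
G(0,\eps B|U,Y)\le\frac\eps{2n}\E\tr\big(BQ(I+A)^{-1}Q^{\sf T}\big)+o(\eps)=\frac\eps4\tr B-\frac{\eps\,\E\cost(Q)}{12|\Lambda|}+o(\eps).
\]
Since $\cost(Q)\ge1$ and $c/J<1/(12|\Lambda|)$, this contradicts \eqref{eq:lower}.
\end{IEEEproof}

\begin{remark}
An encoder could choose the rotation at random so that $Y_1$ learns more from sub-channel 2. Step 3 shows that $Z_1$ then gains at least as much information, up to a negligible error.
\end{remark}

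\subsection{Scalar Sub-Channels}
Given a system, use one scalar sub-channel for each of the $M$ connected components of its graph. Let $S_\lambda$ be the diagonal $0$--$1$ matrix that selects the $N$ components meeting context $\lambda$. Let $X_\lambda\in\R^{Nn}$ list their input blocks in the order of the slots. Put $\bar S=|\Lambda|^{-1}\sum_\lambda S_\lambda$, and let $s\in(0,\frac12]$ be rational.

Suppose $Q$ has cost zero. Take a standard Gaussian $\xi\in\R^{Nn}$, and send $Q_{\lambda,i}\xi$ on the component of $(\lambda,i)$. We call this the \emph{aligned input}. It is white on each sub-channel, and $X_\lambda=Q_\lambda\xi$ for every $\lambda$. Its mutual information per use is therefore $NC(1)$ at SNR $S_\lambda$ and $NC(s)$ at SNR $s\bar S$.

\begin{lemma}\label{lem:scalar}
Let the system be obstructed and let $s$ be sufficiently small. Then no triple $(n,X,U)$, whatever the power of $X$, satisfies
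\[
G(S_\lambda|U)\ge NC(1)-s^3\ \text{ for all }\lambda,\qquad G(s\bar S|U)\le NC(s)+s^3 .
\]
\end{lemma}
\begin{IEEEproof}
Suppose such triples exist along a sequence $s\to0$. For a probability vector $p$ on $\Lambda$, let $g(p)=G(s\sum_\lambda p_\lambda S_\lambda|U)$. Lemma~\ref{lem:deficit}(i) and concavity give $g(p)\ge NC(s)-s^3$. Let $\bar p$ be uniform, and let $p^*$ minimize $g(p)+s^{5/2}|p-\bar p|^2$. Then $g(p^*)\le NC(s)+s^3$ and $|p^*-\bar p|^2\le2\sqrt s$. So $p^*$ is an interior point, and the second derivative of $g$ at $p^*$ in any unit direction of the simplex is at least $-2s^{5/2}$.

Let $U'$ consist of $U$ and the observation at $p^*$. Put $\Gamma_\lambda=\Cov(X_\lambda|U')$ and $\tilde X_\lambda=X_\lambda-\E[X_\lambda|U']$. Apply \eqref{eq:hess} in the direction $s(S_\lambda-S_1)$, followed by Lemma~\ref{lem:align}. This gives orthogonal matrices $Q_\lambda(U')$ with $\E|\tilde X_\lambda-Q_\lambda\tilde X_1|^2=o(n)$.

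We have $G(S_\lambda|U')\ge G(S_\lambda|U)-g(p^*)\ge NC(1)-o(1)$. By \eqref{eq:maxent} and Jensen's inequality, $\E\tr\Gamma_\lambda\ge Nn-o(n)$. Concavity along the ray from the origin and \eqref{eq:hess} give
\[
\frac s{2n}\sum_\lambda p_\lambda^*\,\E\tr\Gamma_\lambda\le g(p^*)\le\frac{Ns}2+s^3 .
\]
Thus $\E\tr\Gamma_1=Nn+o(n)$, and Lemma~\ref{lem:white} applies to $X_1$ given $U'$.

Adjacent slots carry the same input. So $\E|(Q_{\lambda,i}-Q_{\mu,j})\tilde X_1|^2=o(n)$ for every edge. It follows that $\E\cost(Q)\to0$, a contradiction.
\end{IEEEproof}

\emph{Proof of Theorem~\ref{thm:gauss}(b):} Use unit powers, and add one sub-channel. It has capacity $\kappa=NC(s)$ at every receiver except $Z_1$, which sees nothing on it. On the other sub-channels, receiver $\lambda\in\Lambda$ of group 1 has SNR $S_\lambda$, $Z_1$ has SNR $s\bar S$, and $Z_2$ has SNR zero. The target is $R_1=NC(1)$. If the system is exact, apply \eqref{eq:lkps} to the aligned input together with an independent Gaussian input on the added sub-channel. This achieves the target.

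Conversely, suppose the target is in the capacity region. The derivation of \eqref{eq:b} and \eqref{eq:c} gives, for any $\eta>0$, a code with
\[
G(S_\lambda)-G(S_\lambda|V)\ge NC(1)-\eta\ \text{ for all }\lambda,\qquad G(s\bar S)-G(s\bar S|V)\le\kappa+\eta .
\]
The power constraint forces $G(S_\lambda|V)\le\eta$, so $G(s\bar S|V)\le|\Lambda|\eta$ by subadditivity. Take $\eta=s^3/(|\Lambda|+1)$. For an obstructed system and small $s$, this contradicts Lemma~\ref{lem:scalar} with $U$ constant. Lemma~\ref{lem:reduce} completes the proof.\hfill$\blacksquare$

\emph{Proof of Theorem~\ref{thm:gauss}(c):} Let $P=M/s^3$, and give each of the $M$ sub-channels power $P+1$. Receiver $\lambda$ of group 1 has SNR $S_\lambda$. The receiver $Z$ of group 2 has SNR $s\bar S=\diag(s_1,\dots,s_M)$. The target is
\[
R_1^*=NC(1),\qquad R_2^*=\sum_{a=1}^MC(s_aP)-NC(s),
\]
and we take $s$ small enough that $R_2^*>0$.

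If the system is exact, send $U+V$. Here $V$ is the aligned input and carries $m_1$. The blocks $U_a$ are independent, white Gaussian with power $P$, and carry separate parts of $m_2$. Receiver $Z$ decodes these successively at the rates $r_a=\frac1nI(U_a;Z|U_1,\dots,U_{a-1})$. Since $h(Z)\ge h(Z|V)$, we have $\sum_ar_a\ge R_2^*$. Moreover $r_a\le C(s_aP)\le C(P/2)$. So receiver $\lambda$ can decode and subtract $U_a$ on each of its sub-channels, treating $V_a$ as noise. It then decodes $m_1$ at rate $NC(1)$.

Conversely, Fano's inequality gives, up to terms that vanish as $n\to\infty$,
\[
R_1\le G(S_\lambda|m_2),\qquad R_2\le\sum_aC\big(s_a(P+1)\big)-G(s\bar S|m_2).
\]
Also $\sum_a[C(s_a(P+1))-C(s_aP)]\le M/(2P)=s^3/2$. If the system is obstructed and $s$ is small, codes approaching the target would contradict Lemma~\ref{lem:scalar} with $U=m_2$. Lemma~\ref{lem:reduce} again applies.\hfill$\blacksquare$

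\section{Finite-Alphabet Channels}\label{sec:discrete}
We obtain Theorem~\ref{thm:dmc} by quantizing the channels used for Theorem~\ref{thm:gauss}(a) and (c). The quantization must not depend on the unknown order of a realization. Fix one of these channels and a small rational $\alpha>0$. Constants in $O(\cdot)$ are now computable from that channel.

\emph{Inputs.} One use of the new channel represents $b$ Gaussian uses. The input alphabet of a sub-channel is the finite set of blocks $(x(1),\dots,x(b))$ on a fine rational grid that satisfy $\frac1b\sum_tx(t)x(t)^{\sf T}\preceq PI$, where $P$ is the power of that sub-channel. Define a map $\varphi$ into this alphabet as follows. Shrink a block slightly, round it to the grid, and replace it by zero if it violates the constraint. By Chebyshev's inequality we can compute $b$, the shrinking factor and the grid so that $\E|\xi-\varphi(\xi)|^2\le b\alpha^2$ when $\xi$ has i.i.d.\ $\mathcal N(0,PI)$ letters.

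We need a continuity estimate of the kind studied in \cite{PW}. For jointly distributed $\xi,\xi'\in\R^\nu$ and $U$, and independent standard Gaussian noise $\zeta$,
\begin{equation}\label{eq:cont}
I(\xi;\xi+\zeta|U)\le I(\xi';\xi'+\zeta|U)+\frac\nu2\log\frac1{1-\alpha}+\frac{\E|\xi-\xi'|^2}{2\alpha}.
\end{equation}
To prove it, write $\xi+\zeta=(\xi'+\sqrt{1-\alpha}\,\zeta_1)+(\xi-\xi'+\sqrt\alpha\,\zeta_2)$ and reveal both summands. The first contributes at most the first two terms of \eqref{eq:cont}, because adding noise increases entropy. The second contributes at most the last term.

\emph{Outputs.} List the SNR matrices of a sub-channel as $S_1\preceq S_2\preceq\cdots$, and put $S_0=0$. The $j$th receiver is equivalent to one that sees the first $j$ of a sequence of independent observations with SNR matrices $S_1-S_0,S_2-S_1,\dots$.

Replace each such length-$b$ observation $Y$ by a finite quantization $\hat Y$ with $\max_{p(x)}I(X;Y|\hat Y)<\alpha$. One exists by Dini's theorem, and it can be found by search because this maximum is computable. Then round the transition probabilities to rationals. Do so finely enough that, under a maximal coupling, each of the two outputs has conditional entropy at most $\alpha$ given the other. The resulting sub-channels are physically degraded. By memorylessness, these two operations change the conditional mutual information between any input-side variables and any receiver's output by $O(\alpha)$ per use, for every block length.

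\emph{Comparison of the regions.} A code for the new channel satisfies \eqref{eq:power}, so it can be used as an inner code on the Gaussian channel. In case (a), apply \eqref{eq:lkps} with $V=m_1$. In case (c), use independent outer random codes for $m_1$ and $m_2$. In both cases, if a rate vector $bR$ is achievable on the new channel, then $R-O(\alpha)$ is achievable on the Gaussian one. Here subtraction is coordinatewise and truncated at zero.

In the other direction, suppose that the system is exact, and let $R^*$ be the Gaussian target. In both of our Gaussian schemes, the input to each single sub-channel has i.i.d.\ Gaussian letters at full power. Take $b$ independent copies of the input block, and apply $\varphi$ to consecutive groups of $b$ letters. Every rate constraint of these schemes is a sum or difference of boundedly many terms $I(\text{input};\text{output}|\text{side variable})$. Apply \eqref{eq:cont} in both directions. Each term changes by $O(\alpha)$ per Gaussian use, whatever the order of the realization. So $b(R^*-c'\alpha)$ is achievable on the new channel, for a computable constant $c'$.

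Take $b(R^*-c'\alpha)$ as the new target, and let $s$ and $\alpha$ range over the admissible rationals. For an exact system, every target is in the capacity region. For an obstructed system, choose $s$ so that $R^*$ lies outside the Gaussian region. That region is closed, so for small $\alpha$ the new target lies outside the new region. Lemma~\ref{lem:reduce} proves Theorem~\ref{thm:dmc}.

\section{Conclusions}
Private broadcasting over parallel degraded channels has a computable single-letter capacity region exactly when one of the groups has a single receiver. In that case superposition coding remains optimal when a common message is added. With two receivers in each group, optimal codes can embed strategies for nonlocal games, and no algorithm approximates the capacity.

Our result for $K=L=2$ uses alphabets, or Gaussian dimensions, that grow with the game. The results for scalar Gaussian sub-channels and for broadcasting without secrecy let $K$ grow. We have not settled those two problems for a fixed $K\ge2$.

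\end{document}
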